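\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\bbR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak homotopy types of compacta]{Realizing weak homotopy types by compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak homotopy type and the shape of a compact metric space agree when the space is an ANR. We determine the values they can take in general. A non-empty weak homotopy type contains a compact metric space if and only if it is the type of an analytic simplicial set. A path-connected type and a shape are realized by one compact metric space if and only if the type is analytic and the shape is that of a Peano continuum. Both results follow from a factorization theorem: every map from a non-empty Polish space to a Peano continuum is a weak homotopy equivalence followed by a hereditary shape equivalence of compact metric spaces. As an application, we obtain a cell-like continuum whose real singular homology is non-zero in every positive degree and maps to zero in measure homology.
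\end{abstract}
\maketitle

\section{Introduction}

The \textit{weak homotopy type} of a space is its class under the equivalence relation generated by weak homotopy equivalences. It records what can be seen by mapping polyhedra into the space, whereas the \textit{shape} records what can be seen by mapping the space into polyhedra. This paper concerns the values these two invariants take on a \textit{compactum}, i.e.\ a non-empty compact metrizable space.

Realization questions for compact spaces have mostly been studied one homotopy group at a time. Shelah \cite{Shelah} proved that the fundamental group of a Peano continuum is finitely generated or has the cardinality of the continuum. Keesling and Rudyak \cite{KR} and Prze\'zdziecki \cite{Prz} showed that all groups are fundamental groups of compact Hausdorff spaces precisely when there are no measurable cardinals. For metric spaces, Virk \cite{Virk1} answered a question of Pawlikowski \cite{Paw} by realizing every countable group. His method shows that every countable CW complex has the weak homotopy type of a compactum \cite[Proposition 64]{Virk2}, and this appears to be the strongest earlier result about entire homotopy types.

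Compacta have many other weak homotopy types. Becker \cite{Becker} coded every analytic equivalence relation by the path components of a compact subset of $\bbR^3$. Wu \cite{Wu} realized the free group over such a relation as a fundamental group. Banakh and Brazas \cite{BB} found a compactum of trivial shape whose fundamental group is the free Graev topological group on an arc. All of these results are partial answers to the following general problem.

\begin{problem}\label{problem}
Which weak homotopy types contain a compactum? How does the shape of a path-connected compactum restrict its weak homotopy type?
\end{problem}

We answer both questions. Call a simplicial set \textit{analytic} if its simplices can be named by the points of Polish spaces so that the equality, face and degeneracy relations between names are analytic (Definition \ref{analyticdef}). A compactum is \textit{cell-like} if it has the shape of a point.

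\begin{theorem}\label{mainthm}
For a non-empty space $W$, the following are equivalent.
\begin{enumerate}
\item $W$ has the weak homotopy type of a cell-like continuum.
\item $W$ has the weak homotopy type of a compactum.
\item $W$ has the weak homotopy type of a Polish space.
\item $W$ has the weak homotopy type of the geometric realization of an analytic simplicial set.
\end{enumerate}
\end{theorem}

We call these weak homotopy types \textit{analytic}. The main step, from (3) to (1), is the case $Y=\{\ast\}$ of the next theorem. It prescribes the weak homotopy type, the shape, and the map comparing them.

\begin{theorem}\label{factorthm}
Let $f:P\to Y$ be a map from a non-empty Polish space to a compactum. Suppose that
\begin{enumerate}
\item[(a)] $f$ has a Borel section, or
\item[(b)] $Y$ is a Peano continuum.
\end{enumerate}
Then $P$ embeds in a compactum $X$ so that the inclusion $P\to X$ is a weak homotopy equivalence and $f$ extends to a hereditary shape equivalence $h:X\to Y$. If $P$ and $Y$ are finite dimensional, then $X$ may be chosen finite dimensional.
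\end{theorem}

Consequently, the two invariants of a path-connected compactum are independent.

\begin{corollary}\label{pairs}
Let $W$ be a non-empty path-connected space and let $Y$ be a compactum. There is a compactum with the weak homotopy type of $W$ and the shape of $Y$ if and only if the type of $W$ is analytic and $Y$ has the shape of a Peano continuum.
\end{corollary}

The proof of Theorem \ref{factorthm} rests on the main idea of \cite{BB}. Banakh and Brazas construct a planar compactum whose path components are arcs parametrized by $[0,1]$, and pull back its powers along an embedding of a space in a cube. For a compactum $M$, this gives a compactum with one contractible path component over each point of $M$. In effect, $M$ is made discrete without losing compactness. We prove a relative version that affects only a given $F_\sigma$ subset, and apply it to the remainder of a compactification of $P$. The absolute version then indexes a compact family of arcs that attaches each point of the remainder to $P$ exactly once. Compactness forces further arcs on us. We break these in a way that paths detect and shape does not.

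As an application, we consider the canonical homomorphism $\iota:H_n(X;\bbR)\to\mathscr{H}_n(X)$ from singular homology to measure (Milnor--Thurston) homology. It is an isomorphism for CW complexes \cite{Hansen,Zastrow}. Przewocki and Zastrow \cite{PZ} showed that injectivity can fail in degree zero, for a space with non-Borel path components. Kuessner, Przewocki and Zastrow \cite{KPZ} proved injectivity for certain wild spaces with countable fundamental group. We know of no earlier compact metric example in which injectivity fails.

\begin{theorem}\label{measurethm}
There is a path-connected cell-like continuum $X$ such that, for every $n\geq 1$, the group $H_n(X;\bbR)$ is non-zero and $\iota:H_n(X;\bbR)\to\mathscr{H}_n(X)$ is the zero homomorphism.
\end{theorem}

\section{Weak homotopy equivalences and shape equivalences}

Throughout, maps are continuous, $I=[0,1]$, and $S^\delta$ denotes the set $S$ with the discrete topology. A \textit{weak homotopy equivalence} is a map inducing a bijection on path components and isomorphisms on all homotopy groups at all basepoints. We recognize such maps by the following result of McCord \cite[Theorem 6]{McCord}; see also \cite[Corollary 4K.2]{Hatcher}.

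\begin{theorem}[McCord]\label{gluing}
Let $g:\Gamma\to X$ be a map and let $X=U\cup V$ with $U,V$ open. If $g^{-1}(O)\to O$ is a weak homotopy equivalence for $O=U,V,U\cap V$, then $g$ is a weak homotopy equivalence.
\end{theorem}

\begin{definition}
A map $h:X\to Y$ of compacta is a \textit{shape equivalence} if it induces a bijection $[Y,\Pi]\to[X,\Pi]$ of sets of homotopy classes for every ANR $\Pi$. It is a \textit{hereditary shape equivalence} if it is onto and $h^{-1}(B)\to B$ is a shape equivalence for every non-empty closed set $B\subseteq Y$.
\end{definition}

The fibers of a hereditary shape equivalence are cell-like. The converse fails in infinite dimensions, so we use the following form of a well-known fact about maps with convex fibers. A \textit{box} is a product of non-empty compact intervals, some of which may be points.

\begin{lemma}\label{boxes}
Let $N$ be a compactum, let $\Lambda$ be a countable set, and let $X\subseteq N\times[-1,1]^\Lambda$ be a closed set whose fiber over each point of $N$ is a box. Then the projection $X\to N$ is a hereditary shape equivalence.
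\end{lemma}

\begin{proof}
Write the fiber over $z$ as $\prod_{j}[l_j(z),u_j(z)]$. Since $X$ is compact, $l_j$ is lower semicontinuous and $u_j$ is upper semicontinuous. Hence there are maps $l_{j,k},u_{j,k}:N\to[-1,1]$ such that, pointwise as $k\to\infty$, $l_{j,k}$ increases to $l_j$ and $u_{j,k}$ decreases to $u_j$. The compacta
\[X_k=\{(z,\xi)\mid l_{j,k}(z)\leq\xi_j\leq u_{j,k}(z)\text{ for all }j\in\Lambda\}\]
decrease and have intersection $X$. Each projection $X_k\to N$ has convex fibers and a continuous section, so it is a homotopy equivalence.

Let $\Pi$ be an ANR. Extending maps and homotopies to neighborhoods gives $[X,\Pi]=\varinjlim_k[X_k,\Pi]$. Thus $[N,\Pi]\to[X,\Pi]$ is a bijection. The same argument applies over each non-empty closed subset of $N$.
\end{proof}

\begin{example}\label{sine}
Put $\sigma(u)=\{\sin(1/u)\}$ for $u>0$ and $\sigma(0)=[-1,1]$. The set $\{(u,\xi)\mid u\in I,\ \xi\in\sigma(u)\}$ is the closed topologist's sine curve. Its projection to $I$ is a hereditary shape equivalence by Lemma \ref{boxes}, although the curve has the weak homotopy type of two points.
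\end{example}

We refer to \cite{Kechris} for the following facts from descriptive set theory. A subspace of a Polish space is Polish exactly when it is a $G_\delta$. Every Borel subset of a Polish space is a one-to-one continuous image of a closed subset of the space of irrationals. Every non-empty analytic set is a continuous image of the irrationals. Every continuous surjection of compacta has a Borel section.

\section{Blocking paths in a compactum}

Let $M$ be a compactum with a metric $d\leq 1$. For a countable family $\scrE$ of non-empty closed subsets of $M$, define
\[M[\scrE]=\{(x,\xi)\in M\times[-1,1]^{\scrE}\mid \xi_E\in\sigma(d(x,E))\text{ for all }E\in\scrE\}.\]
This is the pullback of a power of the curve in Example \ref{sine}, so it is a compactum. Its fiber over $x\in M$ is a box whose dimension is the number of members of $\scrE$ containing $x$. The projection $M[\scrE]\to M$ is a homeomorphism over $M\setminus\bigcup\scrE$.

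\begin{lemma}\label{wall}
If $s\mapsto(x(s),\xi(s))$ is a path in $M[\scrE]$ and $E\in\scrE$, then the path $x$ either lies in $E$ or misses $E$.
\end{lemma}

\begin{proof}
Suppose not. After reversing the path if necessary, there are $s_0<s_1$ such that $u(s)=d(x(s),E)$ vanishes at $s_0$ and is positive on $(s_0,s_1]$. On every interval $(s_0,s_0+\epsilon)$, the function $u$ takes all sufficiently small positive values. Hence $\xi_E$ takes both values $1$ and $-1$ there. This contradicts continuity at $s_0$.
\end{proof}

\begin{proposition}\label{discretize}
Let $R$ be an $F_\sigma$ subset of a compactum $M$. There is a countable family $\scrE$ of non-empty closed sets with union $R$ such that every path in $M[\scrE]$ that meets a fiber over a point of $R$ stays in that fiber. If $M$ is finite dimensional, the fibers may be taken to have bounded finite dimension.
\end{proposition}

\begin{proof}
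Embed $M$ in $I^k$, where $k\leq\omega$ and $k$ is finite if $M$ is finite dimensional. Write $R$ as a countable union of compact sets $C_i$.

When $k$ is finite, we arrange that no point lies in $C_i$ for more than $2^k$ indices $i$. To do so, write $R$ as a union of compact sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$. For $n\geq 1$, express the open set $\bbR^k\setminus F_{n-1}$ as a countable union of closed dyadic cubes with disjoint interiors, and intersect these cubes with $F_n$. A point of $R$ lies in exactly one set $F_n\setminus F_{n-1}$, and in at most $2^k$ of the corresponding cubes.

Choose pairwise disjoint countable dense sets $D_i\subset I$. Let $\scrE$ consist of the non-empty sets among
\[C_i\qquad\text{and}\qquad \{x\in C_i\mid x_l=q\}\quad(q\in D_i,\ 0\leq l<k).\]
Let $(x(s),\xi(s))$ be a path such that $x$ meets $C_i$. By Lemma \ref{wall}, $x$ lies in $C_i$. If a coordinate $x_l$ were not constant, it would take some value $q\in D_i$ without being identically $q$, contrary to the same lemma. So $x$ is constant.

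Finally, each coordinate of a point belongs to at most one $D_i$. For finite $k$, a point therefore lies in at most $2^k+k$ members of $\scrE$.
\end{proof}

We write $M_R$ for a space $M[\scrE]$ provided by Proposition \ref{discretize}, and $M^\flat$ for $M_M$.

\begin{corollary}\label{weaktype}
Choose a point in each fiber of $M_R\to M$. The resulting map $(M\setminus R)\sqcup R^\delta\to M_R$ is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
The part of $M_R$ over $M\setminus R$ is a union of path components and is homeomorphic to $M\setminus R$. The other path components are the fibers over $R$, which are convex.
\end{proof}

\begin{remark}
The case $R=M$ gives $\pi_0(M^\flat)\cong M$. This is the compact metric case of the main theorem of \cite{BB}, with sine curves in place of the planar compactum used there. Sine curves allow us to leave $M\setminus R$ unchanged. Oscillation is also the mechanism behind Virk's compactifications in \cite{Virk1}.
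\end{remark}

Next we need a compact family of planar continua, indexed by $M$, whose members are contractible for prescribed indices and have two path components for the others. Becker used families of this kind to code analytic sets \cite{Becker}. Ours handles a smaller class of sets, but its members contain no loops. We begin with a form of a classical theorem of Hahn and Sierpi\'nski \cite{Sierpinski}.

\begin{lemma}\label{hahn}
If $A\subseteq M$ is an $F_{\sigma\delta}$ set, there are maps $a_m:M\to I$, $m\geq 0$, such that $a_m(x)\to 0$ if and only if $x\in A$.
\end{lemma}

\begin{proof}
Write $A=\bigcap_{i\geq 0}A_i$, where $A_i$ is the union of closed sets $F_{i,0}\subseteq F_{i,1}\subseteq\cdots$, and put $d(x,\emptyset)=1$. Let $b:[0,\infty)\to I$ be a map equal to $1$ on $[1,2]$ and to $0$ outside $[1/2,4]$. Enumerate the triples $(i,n,j)$ of non-negative integers, and let $(a_m)$ be the corresponding sequence of functions
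\[x\mapsto 2^{-i}\,b\big(2^j d(x,F_{i,n})\big).\]
If $x\in A_i$, only finitely many of the functions with first index $i$ are non-zero at $x$. Hence $a_m(x)\to 0$ for $x\in A$. If $x\notin A_i$, then for every $n$ there is a $j$ with $2^jd(x,F_{i,n})\in[1,2]$. In that case $a_m(x)=2^{-i}$ for infinitely many $m$.
\end{proof}

Fix such a sequence and put $t_m=\frac12+2^{-m-2}$. Define $w:M\times I\to I$ as follows. Set $w(x,t)=0$ if $t\leq\frac12$ or $t\geq\frac34$. On $[t_{m+1},t_m]$, let $w(x,\cdot)$ be the tent function that vanishes at the endpoints and has value $a_m(x)$ at the midpoint. Then $w$ is continuous on $\{t\neq\frac12\}$, so
\[J=\{(x,t,v)\in M\times I\times I\mid t=\tfrac12\text{ or }v=w(x,t)\}\]
is compact. Let $J_x^\circ=\{(t,v)\mid (x,t,v)\in J,\ 0<t<1\}$.

\begin{lemma}\label{switch}
If $x\in A$, then $w(x,\cdot)$ is continuous and $J_x^\circ$ is contractible. If $x\notin A$, then $J_x^\circ$ has exactly two path components, given by $t\leq\frac12$ and $t>\frac12$, and both are contractible.
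\end{lemma}

\begin{proof}
For $x\in A$, the heights of the tents tend to zero. Then $J_x^\circ$ is the graph of a continuous function with a segment attached at one point.

For $x\notin A$, the two indicated sets are homeomorphic to intervals, and infinitely many tents have height at least some $\epsilon>0$. Consider a path from $\{t>\frac12\}$ to $\{t=\frac12\}$. It would take both the value $v=0$ and values $v\geq\epsilon$ arbitrarily close to the first time at which $t=\frac12$. So no such path exists.
\end{proof}

\section{Realizing maps as shape equivalences}

In this section we prove Theorem \ref{factorthm}. We first improve the given map.

\begin{lemma}\label{transversal}
Under either hypothesis of Theorem \ref{factorthm}, $P$ is a deformation retract of a Polish space $P'$ and $f$ extends to a map $P'\to Y$ that takes some closed set $T\subseteq P'$ bijectively onto $Y$. If $P$ is finite dimensional, so is $P'$.
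\end{lemma}

\begin{proof}
Suppose (b) holds, and pick $p_0\in P$. By the Hahn--Mazurkiewicz theorem, there is a path $c$ onto $Y$ with $c(0)=f(p_0)$. Replace $P$ by $(P\times\{0\})\cup(\{p_0\}\times I)$ and extend $f$ over the new arc by $c$. Since $c$ has a Borel section, (a) now holds.

Suppose (a) holds, with Borel section $s$. The set $s(Y)=\{p\mid s(f(p))=p\}$ is Borel. Hence there are a $G_\delta$ set $S\subseteq I$ and a continuous bijection $e:S\to s(Y)$. The cone $CS=\{(\lambda,\lambda u)\mid\lambda\in I,\ u\in S\}$ has $\sigma$-compact complement in a triangle, so it is Polish. Let
\[P'=\{(p,(\lambda,\lambda u))\in P\times CS\mid \lambda=0\text{ or }p=e(u)\}.\]
This is a closed subset of $P\times CS$, and shrinking $\lambda$ deforms it onto the copy $\{\lambda=0\}$ of $P$. Extend $f$ by composing with the projection to $P$, and take $T=\{\lambda=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorthm}]
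By Lemma \ref{transversal}, we may assume that $f$ maps a closed set $T\subseteq P$ bijectively onto $Y$. Embed $P$ in $I^k$, where $k\leq\omega$ and $k$ is finite if $P$ is finite dimensional. Identify $P$ with the graph of $f$, and let $M$ be its closure in $I^k\times Y$. The second projection is a surjection $\varphi:M\to Y$ extending $f$.

The remainder $R=M\setminus P$ is an $F_\sigma$ and $T$ is a $G_\delta$ in $M$. Therefore
\[A=R\cup T\]
is an $F_{\sigma\delta}$ set. Let $w$ and $J$ be constructed from $A$ as in the previous section.

\medskip\noindent\textit{The space $X$.}
Consider the compacta
\begin{align*}
D&=\{(x,\xi,\eta,\zeta)\mid (x,\xi)\in M_R,\ (x,\eta)\in M^\flat,\ (\varphi(x),\zeta)\in Y^\flat\},\\
\widetilde X&=\{(x,\xi,\eta,\zeta,t,v)\mid (x,\xi,\eta,\zeta)\in D,\ (x,t,v)\in J\}.
\end{align*}
The fiber $D_x$ of $D$ over $x\in M$ is a box. The coordinate $x$ is constant along every path in $\widetilde X$, because such a path projects to a path in $M^\flat$.

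Let $N$ be the mapping cylinder of $\varphi$. Its points are written $[x,t]$, with $[x,1]$ identified with $\varphi(x)\in Y$. Define $X$ to be the image of $\widetilde X$ under the map
\[\Theta(x,\xi,\eta,\zeta,t,v)=\big([x,t],\ (1-t)\xi,\ t(1-t)\eta,\ t\zeta,\ v\big).\]
Then $X$ is a compact subset of the product of $N$ with a countable power of $[-1,1]$. The map $\Theta:\widetilde X\to X$ is closed, and it is a homeomorphism over $\{0<t<1\}$. The subspaces $\{t=0\}$ and $\{t=1\}$ of $X$ are copies of $M_R$ and $Y^\flat$. We identify $P$ with the part of $M_R$ lying over $P$.

\medskip\noindent\textit{The shape and dimension of $X$.}
The fibers of $X\to N$ over the two ends of the cylinder are fibers of $M_R\to M$ and $Y^\flat\to Y$. For $0<t<1$, the fiber over $[x,t]$ is the product of a rescaled copy of $D_x$ with a point or an interval. All of these are boxes, so $X\to N$ is a hereditary shape equivalence by Lemma \ref{boxes}.

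Let $r:N\to Y$ be the retraction $r[x,t]=\varphi(x)$. For each closed set $B\subseteq Y$, the space $r^{-1}(B)$ deformation retracts onto $B$. Hence the composite $h:X\to N\to Y$ is a hereditary shape equivalence, and it extends $f$.

If $P$ and $Y$ are finite dimensional, then so are $M$ and $N$. By Proposition \ref{discretize}, we may take the fibers of $X\to N$ to have dimension at most some integer $m$. Hurewicz's theorem on closed maps \cite[1.12.4]{Engelking} gives $\dim X\leq\dim N+m$.

\medskip\noindent\textit{The weak homotopy type of $X$.}
For $x\in M$, let $I_x$ be a copy of $I$ if $x\in A$, and a copy of $I\setminus\{\frac12\}$ if $x\notin A$. Let $\Gamma$ be the quotient of the topological sum
\[P\ \sqcup\ R^\delta\ \sqcup\ Y^\delta\ \sqcup\ \coprod_{x\in M}I_x\]
in which $0\in I_x$ is identified with $x$, and $1\in I_x$ with $\varphi(x)$.

We claim that $\Gamma$ deformation retracts onto $P$. Each $y\in Y$ is the center of a star formed by the arcs $I_x$ for $x\in\varphi^{-1}(y)\cap A$ and the half-open arcs $(\frac12,1]\subset I_x$ for $x\in\varphi^{-1}(y)\setminus A$. These stars are pairwise disjoint, and each point of $R$ is a free end of one of them. Since $A\cap P=T$, the star of $y$ meets $P$ only in the unique point of $T\cap\varphi^{-1}(y)$. The rest of $\Gamma$ consists of $P$ and the half-open arcs $[0,\frac12)\subset I_x$ for $x\in P\setminus T$. Thus $\Gamma$ is obtained from $P$ by attaching trees, each at a single point. Contracting these trees proves the claim.

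Choose points $(x,\xi(x))\in M_R$ and $(x,\eta(x))\in M^\flat$ for each $x\in M$, and $(y,\zeta(y))\in Y^\flat$ for each $y\in Y$. Define $g:\Gamma\to X$ on $I_x$ by
\[g(t)=\Theta\big(x,\xi(x),\eta(x),\zeta(\varphi(x)),t,w(x,t)\big).\]
The value at $t=1$ depends only on $\varphi(x)$, so $g$ is well defined. It restricts to the inclusion on $P$, and it is continuous on each $I_x$ by Lemma \ref{switch}. Hence $g$ is continuous. It remains to show that $g$ is a weak homotopy equivalence. We apply Theorem \ref{gluing} to the open sets
\[U=\{t<\tfrac14\}\cup\{t>\tfrac34\}\qquad\text{and}\qquad V=\{0<t<1\}.\]

Since $x$ is constant along paths in $V$, the path components of $V$ are the images of the sets $D_x\times C$, where $x\in M$ and $C$ is a path component of $J_x^\circ$. By Lemma \ref{switch}, they are contractible and correspond bijectively under $g$ to the open intervals that make up $g^{-1}(V)$. So $g$ is a weak homotopy equivalence over $V$. The same reasoning applies to $U\cap V$, whose path components are copies of $D_x\times(0,\frac14)$ and $D_x\times(\frac34,1)$.

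Finally, $v=0$ on $\Theta^{-1}(U)$, so this set is $D\times([0,\frac14)\cup(\frac34,1])$. Moving $t$ linearly to the nearer endpoint of $I$ descends to a deformation retraction of $U$ onto $M_R\sqcup Y^\flat$. In the same way, $g^{-1}(U)$ deformation retracts onto $P\sqcup R^\delta\sqcup Y^\delta$. The restriction
\[g:P\sqcup R^\delta\sqcup Y^\delta\to M_R\sqcup Y^\flat\]
is a weak homotopy equivalence by Corollary \ref{weaktype}. Thus $g$ is a weak homotopy equivalence over $U$, which completes the proof.
\end{proof}

\begin{remark}
Some hypothesis on $f$ is needed, since the conclusion forces $f(P)$ to meet every path component of $Y$. Moreover, $h$ is a surjection of compacta and so has a Borel section. Hence, up to weak homotopy equivalence over $Y$, the maps satisfying (a) are exactly the hereditary shape equivalences from compacta onto $Y$.
\end{remark}

\begin{example}
Take $P$ to be a point. Then every Peano continuum $Y$ is the image, under a hereditary shape equivalence, of a path-connected continuum whose homotopy groups all vanish. This continuum is finite dimensional if $Y$ is.

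More generally, let $Y$ be a compact connected polyhedron. By naturality, the homomorphism $\check H^\ast(X)\to H^\ast(X)$ from \v Cech to singular cohomology is isomorphic to $f^\ast:H^\ast(Y)\to H^\ast(P)$. So every homomorphism of this form occurs as the comparison homomorphism of a continuum.
\end{example}

\section{Realizing analytic simplicial sets as compacta}

For a simplicial set $\sA$ and an order-preserving function $\theta:[m]\to[n]$, we write $\theta^\ast:\sA_n\to\sA_m$ for the structure map. The face maps are denoted $d_i$. The geometric realization $|\sA|$ is always the usual CW complex, formed without regard to any topology on the sets $\sA_n$.

\begin{definition}\label{analyticdef}
A simplicial set $\sA$ is \textit{analytic} if there are Polish spaces $S_n$ and surjective functions $q_n:S_n\to\sA_n$ such that, for every $\theta:[m]\to[n]$, the set
\[\{(s,s')\in S_n\times S_m\mid \theta^\ast q_n(s)=q_m(s')\}\]
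is analytic.
\end{definition}

\begin{example}\label{borelexample}
If each $\sA_n$ is a Polish space and the structure maps are Borel, then $\sA$ is analytic. This includes all countable simplicial sets and the singular set of every Polish space. It also includes the nerve of any Polish group $G$ and, when $G$ is abelian, the standard simplicial model of $K(G^\delta,n)$.

On the other hand, there are only $\mathfrak{c}=2^{\aleph_0}$ analytic simplicial sets up to isomorphism, while there are $2^{\mathfrak c}$ isomorphism types of groups of cardinality $\mathfrak c$. So a bound on the size of the homotopy groups cannot replace analyticity.
\end{example}

The next lemma adapts the usual inductive construction of split hypercoverings; compare \cite[6.2]{Deligne}.

\begin{lemma}\label{resolution}
For every analytic simplicial set $\sA$, there is a simplicial set $\sB$ with $|\sB|\simeq|\sA|$ such that the sets $\sB_n$ carry zero-dimensional Polish topologies for which all structure maps are continuous.
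\end{lemma}

\begin{proof}
We construct simplicial sets $\emptyset=\sB^{-1}\subseteq\sB^0\subseteq\sB^1\subseteq\cdots$ with such topologies, together with compatible simplicial maps $\pi:\sB^n\to\sA$. We require that the sets
\[G^n_k=\{(b,s)\in\sB^n_k\times S_k\mid\pi(b)=q_k(s)\}\]
be analytic.

Suppose $\sB^{n-1}$ is given. Let $Q_n$ be the set of simplicial maps $\partial\Delta[n]\to\sB^{n-1}$. It is a point if $n=0$. Otherwise it is the closed set of tuples $b=(b_0,\dots,b_n)$ in $(\sB^{n-1}_{n-1})^{n+1}$ with matching faces. Put
\[\Lambda_n=\{(b,s)\in Q_n\times S_n\mid \pi(b_i)=d_iq_n(s)\text{ for all }i\},\]
with no condition when $n=0$. The $i$th condition says that some $s'$ satisfies both $(b_i,s')\in G^{n-1}_{n-1}$ and $d_iq_n(s)=q_{n-1}(s')$. Hence $\Lambda_n$ is analytic.

Choose a zero-dimensional Polish space $N_n$ and a continuous surjection $\nu\mapsto(b(\nu),s(\nu))$ from $N_n$ onto $\Lambda_n$. Form $\sB^n$ by attaching one $n$-simplex along $b(\nu)$ for each $\nu\in N_n$, and let $\pi$ send this simplex to $q_n(s(\nu))$. Then
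\[\sB^n_k=\sB^{n-1}_k\sqcup\coprod_{\eta:[k]\twoheadrightarrow[n]}N_n,\]
and we give this finite disjoint union the sum topology.

Consider a structure map $\theta^\ast$ on the copy of $N_n$ indexed by $\eta$. If $\eta\theta$ is onto, then $\theta^\ast$ is the identity map onto another copy of $N_n$. Otherwise $\eta\theta$ factors through some $i$th face of $[n]$, and $\theta^\ast$ is the map $\nu\mapsto b_i(\nu)$ followed by a structure map of $\sB^{n-1}$. In both cases it is continuous. On the same copy, $G^n_k$ is defined by the analytic condition $\eta^\ast q_n(s(\nu))=q_k(s)$. This completes the induction.

Let $\sB=\bigcup_n\sB^n$, so that $\sB_k=\sB^k_k$. Every map $\partial\Delta[n]\to\sB$ has image in $\sB^{n-1}$. Therefore $\pi:\sB\to\sA$ has the right lifting property with respect to each inclusion $\partial\Delta[n]\to\Delta[n]$. That is, $\pi$ is a trivial Kan fibration, and so its realization is a homotopy equivalence \cite[Chapter I]{GJ}.
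\end{proof}

Let $\|\sB\|$ denote the fat realization of $\sB$, i.e.\ the $\Delta$-complex with one $n$-cell for each element of $\sB_n$. Write $\|\sB\|_n$ for its $n$-skeleton. The natural map $\|\sB\|\to|\sB|$ is a homotopy equivalence \cite[Appendix A]{Segal}.

\begin{lemma}\label{polishmodel}
Let $\sB$ be a non-empty simplicial set such that each $\sB_n$ is a zero-dimensional Polish space and the face maps are continuous. Then $|\sB|$ has the weak homotopy type of a Polish space.
\end{lemma}

\begin{proof}
We choose metrizable compactifications $C_n$ of $\sB_n$ to which the face maps extend. Let $C_0$ be any one. Given $C_{n-1}$, embed $\sB_n$ in $I$ and let $C_n$ be the closure of $\{(b,d_0b,\dots,d_nb)\mid b\in\sB_n\}$ in $I\times C_{n-1}^{n+1}$. The projections extend the face maps, and the face identities persist by density.

Put $M_0=C_0$. Form $M_n$ by attaching $C_n\times\Delta^n$ to $M_{n-1}$ along $C_n\times\partial\Delta^n$ by means of the face maps. Then $M_n$ is a compactum. As a set, it is the disjoint union of the spaces $C_k\times\operatorname{int}\Delta^k$ for $k\leq n$. Let $P_n$ be the subspace formed by the sets $\sB_k\times\operatorname{int}\Delta^k$. Since $\sB_k$ is a $G_\delta$ in $C_k$, the set $M_n\setminus P_n$ is $\sigma$-compact.

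We show by induction that the natural continuous bijection $g_n:\|\sB\|_n\to P_n$ is a weak homotopy equivalence. All paths in $\sB_n$ are constant, so $\sB_n^\delta\to\sB_n$ is a weak homotopy equivalence. This settles the case $n=0$.

For $n>0$, let $U=\sB_n\times\operatorname{int}\Delta^n$ and let $V$ be the complement in $P_n$ of the barycenters of the $n$-simplices. These sets are open and cover $P_n$. Over $U$ and over $U\cap V$, the map $g_n$ is the product of $\sB_n^\delta\to\sB_n$ with an identity map. Radial deformation away from the barycenters is continuous on the complement of the barycenters in $M_n$. It preserves $P_n$, because faces of elements of $\sB_n$ belong to $\sB$. Thus $V$ deformation retracts onto $P_{n-1}$, and likewise $g_n^{-1}(V)$ deformation retracts onto $\|\sB\|_{n-1}$. The inductive hypothesis and Theorem \ref{gluing} now show that $g_n$ is a weak homotopy equivalence.

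The mapping telescope $\bigcup_nM_n\times[n,n+1]$ is locally compact, Hausdorff and second countable, hence Polish. Its subspace
\[P=\bigcup_n P_n\times[n,n+1]\]
has $\sigma$-compact complement and is therefore Polish. The maps $g_n$ give a map to $P$ from the telescope of the skeleta $\|\sB\|_n$, which is homotopy equivalent to $\|\sB\|$. In both spaces, every compact set lies over some interval $[0,n]$. The parts over $[0,n]$ deformation retract onto $\|\sB\|_n$ and $P_n$, respectively. So this map is a weak homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are immediate. Every space has the weak homotopy type of the realization of its singular set, so (3) $\Rightarrow$ (4) follows from Example \ref{borelexample}. Lemmas \ref{resolution} and \ref{polishmodel} give (4) $\Rightarrow$ (3). Finally, (3) $\Rightarrow$ (1) follows from Theorem \ref{factorthm} with $Y$ a point, since a cell-like compactum is connected.
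\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Suppose the type of $W$ is analytic and $Y$ has the shape of a Peano continuum $Y'$. By Theorem \ref{mainthm}, there is a Polish space $P$ with the weak homotopy type of $W$. Apply Theorem \ref{factorthm} to a constant map $P\to Y'$.

Conversely, let $X$ be a compactum with the weak homotopy type of $W$ and the shape of $Y$. The type of $W$ is analytic by Theorem \ref{mainthm}, and $X$ is path-connected. Krasinkiewicz and Minc \cite{KM} proved that every path-connected continuum is pointed $1$-movable. Krasinkiewicz \cite{Kras} proved that every pointed $1$-movable continuum has the shape of a Peano continuum. Hence $X$, and therefore $Y$, has such a shape.
\end{proof}

\section{Application to measure homology}

For a metrizable space $X$, let $C(\Delta^n,X)$ be the space of singular $n$-simplices with the compact-open topology. The $n$-chains of measure homology are the finite signed Borel measures on $C(\Delta^n,X)$ that are concentrated on a compact set. The boundary operator is $\partial=\sum_i(-1)^i(d_i)_\ast$, and $\mathscr H_n(X)$ is the resulting homology. Sending a singular simplex to its Dirac measure induces the homomorphism $\iota:H_n(X;\bbR)\to\mathscr H_n(X)$.

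We realize the classifying space of a compact group that has been made discrete. Singular homology sees only the abstract group, whereas measure chains can be averaged over it. The averaging is the standard argument for the vanishing of the real continuous cohomology of a compact group.

\begin{proof}[Proof of Theorem \ref{measurethm}]
Let $G$ be the additive group of $2$-adic integers and let $\sB$ be its nerve. Thus $\sB_n=G^n$ is a zero-dimensional compactum. Let $P_n$ and $P$ be the spaces constructed in the proof of Lemma \ref{polishmodel}. By Theorem \ref{factorthm}, there is a cell-like continuum $X\supseteq P$ such that the inclusion is a weak homotopy equivalence.

The space $X$ has the weak homotopy type of $K(G^\delta,1)$. In particular, it is path-connected. Since $G$ is torsion-free abelian of infinite rank,
\[H_n(X;\bbR)\cong\textstyle\bigwedge^n_{\bbR}(G\otimes_{\mathbb Z}\bbR)\neq 0\]
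for all $n$ by \cite[V.6.4]{Brown}.

Fix $n\geq 1$ and identify $P_{n+1}$ with $P_{n+1}\times\{n+1\}\subseteq X$. The characteristic maps of its cells define maps $\chi:G^k\to C(\Delta^k,X)$ for $k\leq n+1$. These are continuous and commute with the face maps. The homomorphism $H_n(\|\sB\|_{n+1};\bbR)\to H_n(X;\bbR)$ is an isomorphism. Hence every class in $H_n(X;\bbR)$ is represented by $\chi_\ast z$, where $z$ is a finitely supported signed measure on $G^n$ with $\partial z=0$.

Let $\lambda$ be the Haar probability measure on $G$, and consider $\lambda\otimes z$ on $G^{n+1}$. For $g\in G$ and $\mathbf g=(g_1,\dots,g_n)$, we have
\[d_0(g,\mathbf g)=\mathbf g,\qquad d_1(g,\mathbf g)=(g+g_1,d_0\mathbf g),\qquad d_i(g,\mathbf g)=(g,d_{i-1}\mathbf g)\quad(i\geq 2).\]
It follows that $(d_0)_\ast(\lambda\otimes z)=z$ and that $(d_i)_\ast(\lambda\otimes z)=\lambda\otimes(d_{i-1})_\ast z$ for $i\geq 1$. The case $i=1$ uses the translation invariance of $\lambda$. Therefore
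\[\partial(\lambda\otimes z)=z-\lambda\otimes\partial z=z.\]
The measure $\chi_\ast(\lambda\otimes z)$ is concentrated on the compact set $\chi(G^{n+1})$ and has boundary $\chi_\ast z$. Thus $\iota$ vanishes on $H_n(X;\bbR)$.
\end{proof}

\end{document}
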